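\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title{Locally Equitable Partitions into\\ Matching Forests and Mixed Edge Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kir\'aly and Yokoi proved that a partition of a mixed graph into $k$ matching forests, or into $k$ mixed edge covers, can be rearranged so that the parts have almost equal numbers of edges, of arcs, and of elements. Their three bounds are optimal, but give no information on where in the graph each part lies.

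We show that the same bounds can be attained while any two parts cover every member of a prescribed laminar family of vertex sets equally often, up to an optimal error of $2$. For an arbitrary family, and indeed for any seminorm, we determine up to an absolute constant factor the least error that can be guaranteed for all graphs and all $k$. One proof handles matching forests, mixed edge covers and their degree-bounded generalizations. We also sharpen the known results on bibranchings and $b$-branchings, and show that partitions into mixed covering forests cannot be equalized within any constant.
\end{abstract}

\section{Introduction}
Throughout, $G=(V,E\cup A)$ is a loopless mixed graph with a set $E$ of undirected edges and a set $A$ of arcs; parallel elements are allowed, and $|V|\geq 2$. An edge {\bf covers} its two endpoints, and an arc covers its head. For $F\subseteq E\cup A$ and $v\in V$, let $d_F(v)$ be the number of elements of $F$ covering $v$, and let $a_F(v)$ be the number of arcs among them. We write $x(X):=\sum_{v\in X}x(v)$ for $x\in\R^V$ and $X\subseteq V$, denote the unit vector of $v$ by $\chi_v$, and put $[k]:=\{1,\dots,k\}$.

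A set $F$ is a {\bf matching forest} \cite{Giles} if $d_F\leq 1$ and $F$ becomes a forest when directions are ignored. It is a {\bf mixed edge cover} \cite{KY} if every vertex can be reached along arcs of $F$ from an endpoint of an edge of $F$, paths of length $0$ being permitted. The first notion includes matchings and branchings, and the second includes edge covers and bibranchings. We study how similar the parts of a partition into such sets can be made.

\subsection*{Equalizing Sizes}
For a partition $F_1,\dots,F_k$ of $E\cup A$, put $M_i:=F_i\cap E$ and $B_i:=F_i\cap A$. The numbers $|F_i|$, $|M_i|$, $|B_i|$ are the total size, edge-size and arc-size of $F_i$. Consider the following two conditions, each required for all $i,j\in[k]$:
\begin{align}
||F_i|-|F_j||&\leq 1, & ||M_i|-|M_j||&\leq 2, & ||B_i|-|B_j||&\leq 2;\label{eq:total}\\
||F_i|-|F_j||&\leq 2, & ||M_i|-|M_j||&\leq 1, & ||B_i|-|B_j||&\leq 2.\label{eq:edge}
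\end{align}
Kir\'aly and Yokoi \cite[Theorems 1.1--1.4]{KY} proved that if $G$ has a partition into $k$ matching forests, then it has one satisfying \eqref{eq:total} and one satisfying \eqref{eq:edge}, and likewise for mixed edge covers. Their examples show that none of these numbers can be lowered. Takazawa \cite{Tak} studied a fourth criterion, the number of covered vertices, and obtained a partition into matching forests with
\begin{equation}\label{eq:cover}
|d_{F_i}(V)-d_{F_j}(V)|\leq 2\qquad(i,j\in[k]).
\end{equation}
He noted that this also follows from a lemma in \cite{KY}.

These four criteria are global: they allow one part to lie in one half of the graph and another part in the other half. Local criteria have been treated in undirected graphs and in digraphs. Hilton and de Werra \cite{HW} equalized all degrees within $2$ in an edge partition of an undirected graph. In bipartite graphs, a lemma of Nash-Williams \cite{NW} gives error $1$ on a laminar family in each color class. Shan \cite{Shan} balanced the missing colors of a proper edge coloring on two vertex sets, under assumptions on the edges between them. Takazawa \cite{Tak} equalized the sizes and all indegrees of $b$-branchings within $1$.

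\subsection*{Equalizing on Vertex Subsets}

\paragraph{Laminar Families.}
A family of sets is {\bf laminar} if any two of its members are disjoint or nested. Our first result adds two laminar families of criteria to the theorems of Kir\'aly and Yokoi, with no further assumption on $G$ and no loss in their constants.

\begin{theorem}\label{thm:laminar}
Suppose that $G$ has a partition into $k$ matching forests (resp., mixed edge covers). Let $\cL$ be any laminar family on $V$, and let $\cL'$ be a laminar family whose members are unions of strong components of $(V,A)$. Prescribe one of \eqref{eq:total} and \eqref{eq:edge}. Then $G$ has a partition into $k$ matching forests (resp., mixed edge covers) $F_1,\dots,F_k$ that satisfies the prescribed condition, condition \eqref{eq:cover}, and
\[
|d_{F_i}(X)-d_{F_j}(X)|\leq 2,\qquad |a_{F_i}(Y)-a_{F_j}(Y)|\leq 2
\]
for all $X\in\cL$, $Y\in\cL'$ and $i,j\in[k]$. Given any initial partition, such a partition can be found in polynomial time.
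\end{theorem}

Members of $\cL$ may cross members of $\cL'$. Both bounds are optimal: consider a single edge for the first, and the arc-size examples of \cite{KY} for the second. No constant bound holds if $\cL$ is replaced by a union of two laminar families, or if members of $\cL'$ may split strong components (Proposition~\ref{prop:limits}). Taking a chain for $\cL$ gives a weighted form of \eqref{eq:cover}.

\begin{corollary}\label{cor:weight}
Let $G$ be as in Theorem~\ref{thm:laminar} and let $w\in[0,1]^V$. There is a partition of the same kind that satisfies a prescribed one of \eqref{eq:total} and \eqref{eq:edge} and has $|w\cdot d_{F_i}-w\cdot d_{F_j}|\leq 2$ for all $i,j\in[k]$.
\end{corollary}

\paragraph{Arbitrary Families.}
For a general family $\cS\subseteq 2^V$, the quantity to be bounded is $\|d_{F_i}-d_{F_j}\|$, where $\|x\|=\max_{X\in\cS}|x(X)|$. We allow any seminorm $\|\cdot\|$ on $\R^V$. Call vectors $y_1,\dots,y_m\in\{0,\pm1\}^V$ a {\bf pair system} if their supports are pairwise disjoint and have size $1$ or $2$. Define the {\bf pair discrepancy} of the seminorm by
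\[
\Delta:=\max_{y_1,\dots,y_m}\ \min\Big\{\|x\| : x=\sum_{t=1}^m\pm y_t,\ |x(V)|\leq 2\Big\},
\]
where the maximum is over all pair systems. A greedy choice of signs shows that the set on the right is nonempty. Put $\lambda:=\max_v\|\chi_v\|$; clearly $\lambda\leq\Delta$. The definition of $\Delta$ involves neither $G$ nor $k$, yet it gives the right answer up to a constant factor.

\begin{theorem}\label{thm:norm}
Let $\|\cdot\|$ be a seminorm on $\R^V$.
\begin{enumerate}
\item[(a)] Suppose that $G$ has a partition into $k$ matching forests (resp., mixed edge covers). Then it has such a partition that satisfies a prescribed one of \eqref{eq:total} and \eqref{eq:edge}, condition \eqref{eq:cover}, and
\[
\|d_{F_i}-d_{F_j}\|\leq 15\Delta+224\lambda\leq 239\Delta\qquad(i,j\in[k]).
\]
\item[(b)] Some mixed graph on $V$ can be partitioned into two matching forests, and has $\|d_{F_1}-d_{F_2}\|\geq\Delta$ in every such partition satisfying \eqref{eq:cover}. The same holds for mixed edge covers if we allow auxiliary vertices, on which $d_{F_1}-d_{F_2}$ vanishes in every partition.
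\end{enumerate}
\end{theorem}

The constants in (a) are not claimed to be optimal. The recent solution of the Koml\'os problem by Guo, Fang and Lu \cite{GFL} gives the following consequence; no other result of this paper depends on their theorem.

\begin{corollary}\label{cor:komlos}
Let $G$ be as in Theorem~\ref{thm:norm}(a), and let $w_v\in\R^n$ $(v\in V)$ have Euclidean norm at most $1$. There is a partition of the same kind that satisfies a prescribed one of \eqref{eq:total} and \eqref{eq:edge}, condition \eqref{eq:cover}, and
\[
\Big\|\sum_{v\in V}(d_{F_i}(v)-d_{F_j}(v))\,w_v\Big\|_\infty\leq 676\qquad(i,j\in[k]).
\]
In particular, if each vertex lies in at most $t$ members of $\cS$, we can achieve $|d_{F_i}(X)-d_{F_j}(X)|\leq 676\sqrt t$ for all $X\in\cS$. The order $\sqrt t$ is optimal.
\end{corollary}

\paragraph{Other Structures.}
Matching forests and mixed edge covers are treated by separate arguments in \cite{KY}. We prove the upper bounds above for a single wider class, in which arbitrary lower and upper bounds on $d_F$ may be imposed. For bibranchings and $b$-branchings, the error $2$ in Theorem~\ref{thm:laminar} improves to $1$ (Theorem~\ref{thm:bip}). For mixed covering forests, Kir\'aly and Yokoi obtained equitable packings, and gave a small example whose only partition has unequalized edge-sizes. We show that the differences in all three sizes can be arbitrarily large (Proposition~\ref{prop:mcf}).

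\medskip
Several ingredients come from earlier work. As in \cite{KY,Tak}, we use Schrijver's root exchange lemma and his device of joining two roots in each source component \cite{Sch}. Pairing elements upwards through a laminar family is a standard technique. The bound $2$ in Claim~\ref{cl:link} is a form of the known fact that indecomposable integral flows in bidirected graphs have values at most $2$; see \cite{CWZ}. Recursive halving is standard in multicolor discrepancy theory \cite{DS}.

Section~\ref{sec:adm} introduces the wider class. Theorem~\ref{thm:laminar} is proved in Section~\ref{sec:laminar}, and Theorem~\ref{thm:norm} in Section~\ref{sec:norm}. Section~\ref{sec:remarks} contains the negative examples and the results on bibranchings.

\section{Admissible Sets in Mixed Graphs}\label{sec:adm}
Fix vectors $l,b\in\Z^V$ with $0\leq l\leq b$, and a set $W\subseteq V$. A vertex $v$ is an {\bf anchor} of $F\subseteq E\cup A$ if it is an endpoint of an edge of $F$, or if $v\in W$ and $d_F(v)<b(v)$. We call $F$ {\bf admissible} if $l\leq d_F\leq b$ and every vertex can be reached from an anchor of $F$ along arcs of $F$.

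\begin{proposition}\label{prop:special}
Let $l\equiv0$. If $W=\emptyset$ and $b\equiv|E\cup A|$, the admissible sets are the mixed edge covers. If $W=V$ and $b\equiv1$, they are the matching forests.
\end{proposition}
\begin{proof}
The first statement is the definition. For the second, let $F$ be a matching forest. Following arcs of $F$ backwards from any vertex, we arrive at a vertex that is covered by an edge or not covered at all. This is an anchor, so $F$ is admissible.

Conversely, suppose that an admissible set $F$ contains a cycle in the undirected sense. The cycle has as many elements as vertices. Since $d_F\leq1$, it consists of arcs, and each of its vertices is covered by an arc of the cycle and by nothing else. Thus its vertex set contains no anchor and is entered by no arc of $F$, a contradiction.
\end{proof}

If $E=\emptyset$, $W=V$ and $l\equiv0$, admissibility says that $d_F\leq b$ and that every nonempty $X\subseteq V$ induces at most $b(X)-1$ arcs of $F$. These sets are the $b$-branchings of \cite{KKT}. If $A=\emptyset$, we obtain simple $b$-matchings and simple $l$-edge covers. By Proposition~\ref{prop:special}, the following theorem contains all the upper bounds in Theorems~\ref{thm:laminar} and \ref{thm:norm} and their corollaries. It is the statement that we prove in the next two sections.

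\begin{theorem}\label{thm:adm}
For any $l,b,W$, Theorems~\ref{thm:laminar} and \ref{thm:norm}(a) and the upper bounds in Corollaries~\ref{cor:weight} and \ref{cor:komlos} hold for partitions into $k$ admissible sets.
\end{theorem}

A {\bf branching} is an arc set with no directed cycle and with all indegrees at most $1$. Its {\bf roots} are the vertices of indegree $0$. A {\bf source component} of a digraph is a strong component that no arc enters.

\begin{lemma}[Schrijver \cite{Sch}]\label{lem:sch}
Let $B_1^*,B_2^*$ be disjoint branchings on $V$ with root sets $R_1,R_2$. Suppose that $R'_1\cup R'_2=R_1\cup R_2$ and $R'_1\cap R'_2=R_1\cap R_2$, and that every source component of $(V,B_1^*\cup B_2^*)$ meets both $R'_1$ and $R'_2$. Then $B_1^*\cup B_2^*$ has a partition into two branchings with root sets $R'_1$ and $R'_2$.
\end{lemma}

Finding the two new branchings is an instance of packing branchings with given root sets, so it takes polynomial time.

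\section{Equitable Partitions for Laminar Families}\label{sec:laminar}
We may assume that $\cL$ contains $V$ and all singletons, and that $V\in\cL'$. Put $\varepsilon:=1$ if \eqref{eq:total} is prescribed and $\varepsilon:=-1$ if \eqref{eq:edge} is prescribed. The {\bf profile} of $F$ is $p(F):=(d_F,a_F)$. By a {\bf criterion} we now mean one of the following linear functions of $z=(z^d,z^a)\in\Z^V\times\Z^V$:
\[
z^d(X)\quad(X\in\cL),\qquad z^a(Y)\quad(Y\in\cL'),\qquad g(z):=z^d(V)+\varepsilon z^a(V).
\]
We abbreviate $\varphi(p(F))$ to $\varphi(F)$. The {\bf spread} of $\varphi$ in a partition is $\max_i\varphi(F_i)-\min_i\varphi(F_i)$. Observe that
\begin{equation}\label{eq:sizes}
d_F(V)+a_F(V)=2|F|,\qquad d_F(V)-a_F(V)=2|F\cap E|.
\end{equation}
Hence, if $z^d(V)$ and $z^a(V)$ have spread at most $2$, so do all three sizes. If $g$ also has spread at most $2$, the prescribed condition follows. Our aim is therefore to make the spread of every criterion at most $2$.

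\subsection{Exchanges for a Pair of Admissible Sets}
Let $F_1,F_2$ be disjoint admissible sets. A list $z_1,\dots,z_m\in\Z^V\times\Z^V$ with sum $p(F_1)-p(F_2)$ is an {\bf exchange system} if, for every $J\subseteq[m]$, the set $F_1\cup F_2$ has a partition into admissible sets $F'_1,F'_2$ with
\[
p(F'_1)=p(F_1)-\sum_{t\in J}z_t,\qquad p(F'_2)=p(F_2)+\sum_{t\in J}z_t.
\]
We need two such systems. The second is used only in Section~\ref{sec:norm}.

\begin{lemma}\label{lem:ex1}
There is an exchange system such that, for every criterion $\varphi$ and every $t$, the number $\varphi(z_t)$ lies weakly between $0$ and $\varphi(F_1)-\varphi(F_2)$, and $|\varphi(z_t)|\leq2$. If $\cL$ consists only of $V$ and the singletons, we may also require $\|z_t^d\|_1\leq4$ for every $t$.
\end{lemma}

\begin{lemma}\label{lem:ex2}
There is an exchange system with $\|z^d_t\|_1+|z^a_t(V)|\leq2$ for every $t$.
\end{lemma}

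\begin{proof}[Proof of both lemmas]
The {\bf items of color $i$} are the elements of $F_i$, together with $b(v)-d_{F_i}(v)$ new objects, called {\bf stubs}, at each $v\in W$. We give each item two {\bf ends}, which inherit its color:
\begin{itemize}
\item an edge $uv$ has a head end at $u$ and a head end at $v$;
\item an arc with head $v$ has a head end and an arc end, both at $v$;
\item a stub at $v$ has a head end and a stub end, both at $v$.
\end{itemize}
Let $\Omega$ be the set of all ends. For $X\subseteq V$, let $H(X)$ be the set of head ends at vertices of $X$, let $D(X)$ be the set of head ends and stub ends there, and let $T(X)$ be the set of arc ends there.

Define signs $s:\Omega\to\{\pm1\}$ as follows. In color $1$, head ends have sign $1$, stub ends have sign $-1$, and arc ends have sign $\varepsilon$. In color $2$ these signs are reversed. We identify a set $U$ of items with the set of their ends, and put $z_U:=p(U\cap F_1)-p(U\cap F_2)$. The two ends of a stub cancel, so
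\begin{equation}\label{eq:dict}
s(U\cap D(X))=z_U^d(X),\qquad s(U\cap T(Y))=\varepsilon z_U^a(Y),\qquad s(U)=g(z_U).
\end{equation}

Let $R_i$ be the set of anchors of $F_i$. By admissibility, $F_i\cap A$ contains a branching $B^*_i$ with root set $R_i$. For every $v\in V$, select an end $h_i(v)\in H(v)$ of color $i$. If $v\notin R_i$, it is the head end of the arc of $B_i^*$ entering $v$. If $v\in R_i$, it is a head end of an edge or a stub, which exists because $v$ is an anchor. The following pairs of ends are called {\bf ties}.
\begin{itemize}
\item For every $v\in V$, the pair $\{h_1(v),h_2(v)\}$ is a tie.
\item Every source component $Q$ of $(V,B_1^*\cup B_2^*)$ meets both $R_1$ and $R_2$. If $Q\cap R_1\cap R_2=\emptyset$, choose $u_Q\in Q\cap R_1$ and $v_Q\in Q\cap R_2$. Take the arc of $B^*_2$ entering $u_Q$ and the arc of $B^*_1$ entering $v_Q$. Their arc ends form a tie.
\end{itemize}
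The ties are pairwise disjoint. Let $\cK_0$ consist of the singletons of $\Omega$, the ties, the sets $H(v)$ for $v\in W$, and the sets $D(v)$ for $v\in V$. Let
\[
\cK_1:=\cK_0\cup\{D(X):X\in\cL\}\cup\{T(Y):Y\in\cL'\}\cup\{\Omega\},
\]
with empty sets omitted. Both families are laminar. Here we use that each $Q$ lies in a strong component of $(V,A)$, so that no $T(Y)$ splits a tie.

A {\bf linking} is a collection of disjoint pairs of ends of opposite signs; the pairs are its {\bf links}. Items and links together form vertex-disjoint paths and cycles on $\Omega$, possibly of length $2$, which we call {\bf components}. An end in $K\subseteq\Omega$ is {\bf exposed in $K$} if it is not linked to an end in $K$. A linking is {\bf good} for a family $\cK$ if, for each $K\in\cK$, all ends exposed in $K$ have the same sign. For a union $U$ of components, $s(U\cap K)$ is the sum of the signs of those ends of $U$ that are exposed in $K$. Thus, for a good linking,
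\begin{equation}\label{eq:between}
s(U\cap K)\text{ lies weakly between $0$ and }s(K)\qquad(K\in\cK).
\end{equation}
The {\bf children} of a non-singleton member $K$ of a laminar family are the maximal members properly contained in $K$.

\begin{claim}\label{cl:switch}
If a linking is good for $\cK_0$, then the vectors $z_C$, where $C$ ranges over its components, form an exchange system.
\end{claim}

\begin{claim}\label{cl:link}
Let $\cK$ be a laminar family on $\Omega$ containing all singletons, and let the signs be arbitrary.
\begin{enumerate}
\item[(i)] There is a good linking in which every link is contained in a member of $\cK$.
\item[(ii)] There is a good linking such that, for every component $C$ and every $K\in\cK$ with children $K_1,\dots,K_r$, the positive numbers among $s(C\cap K_1),\dots,s(C\cap K_r)$ have sum at most $2$, and the negative ones have sum at least $-2$. In particular, $|s(C\cap K)|\leq2$ for all $K\in\cK$.
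\item[(iii)] If the two ends of every item have opposite signs, then (ii) holds with $1$ in place of $2$.
\end{enumerate}
\end{claim}

We first deduce the lemmas from these claims. For Lemma~\ref{lem:ex1}, apply Claim~\ref{cl:link}(ii) to $\cK_1$ and take the exchange system of Claim~\ref{cl:switch}. The assertions on criteria follow from \eqref{eq:dict} and \eqref{eq:between}. If $\cL$ consists of $V$ and the singletons, the children of $D(V)$ are the sets $D(v)$, and so $\|z_C^d\|_1\leq2+2$.

For Lemma~\ref{lem:ex2}, apply Claim~\ref{cl:link}(i) to $\cK_0$ instead. The sets $D(v)$ $(v\in V)$ and $T(V)$ partition $\Omega$, and every link lies inside one of them. Hence only unlinked ends contribute to the numbers $s(C\cap D(v))$ and $s(C\cap T(V))$. A component has at most two unlinked ends, so \eqref{eq:dict} gives the required bound.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:switch}]
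Let $U$ be a union of components, and reverse the color of every item in $U$. Let $\tilde F_i$ be the set of edges and arcs that now have color $i$. Then $p(\tilde F_1)=p(F_1)-z_U$ and $p(\tilde F_2)=p(F_2)+z_U$. We shall redistribute the arcs of $B^*_1\cup B^*_2$ to obtain admissible sets with these profiles.

We have $s(K)=0$ if $K$ is a tie, and also if $K=H(v)$ with $v\in W$, since each color originally has $b(v)$ head ends at $v$. Applying \eqref{eq:between} to these sets and to the sets $D(v)$, we see that after recoloring:
\begin{enumerate}
\item[(A)] the two ends of every tie have different colors;
\item[(B)] each color has exactly $b(v)$ head ends at every $v\in W$;
\item[(C)] $d_{\tilde F_i}(v)$ lies weakly between $d_{F_1}(v)$ and $d_{F_2}(v)$, so $l\leq d_{\tilde F_i}\leq b$.
\end{enumerate}
Let $R'_i$ be the set of vertices $v$ for which the end in $\{h_1(v),h_2(v)\}$ that now has color $i$ belongs to an edge or a stub. By (A) this is well defined, and each vertex lies in as many of $R'_1,R'_2$ as of $R_1,R_2$. Moreover, $\tilde F_i\cap(B^*_1\cup B^*_2)$ has indegree $0$ at the vertices of $R'_i$ and indegree $1$ elsewhere.

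Let $Q$ be a source component of $(V,B^*_1\cup B^*_2)$. If $Q$ meets $R_1\cap R_2=R'_1\cap R'_2$, it meets both $R'_1$ and $R'_2$. Otherwise each of $u_Q,v_Q$ is entered by exactly one arc of $B^*_1\cup B^*_2$, and these two arcs have different colors by (A). Hence one of $u_Q,v_Q$ is in $R'_1$ and the other is in $R'_2$.

By Lemma~\ref{lem:sch}, we can partition $B^*_1\cup B^*_2$ into branchings $B'_1,B'_2$ with root sets $R'_1,R'_2$. Put
\[
F'_i:=\big(\tilde F_i\setminus(B^*_1\cup B^*_2)\big)\cup B'_i.
\]
Then $F'_1,F'_2$ partition $F_1\cup F_2$, and $p(F'_i)=p(\tilde F_i)$. At each $v\in R'_i$ there is an edge of $F'_i$ or a stub of color $i$, and in the latter case $v\in W$ and $d_{F'_i}(v)<b(v)$ by (B). So all roots of $B'_i$ are anchors of $F'_i$. Together with (C), this shows that $F'_i$ is admissible.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:link}]
(i) Process the members of $\cK$ in order of increasing size. When processing $K$, link two unlinked ends of $K$ with opposite signs as long as this is possible. At the end of this step, every link meeting $K$ is contained in $K$ by laminarity, and the unlinked ends of $K$ have the same sign. Later steps remove no links, so the final linking is good.

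(ii) We show that a good linking violating (ii) can be changed into a good linking with more components. Starting from (i), we then reach the required linking after at most $|\Omega|/2$ changes.

Suppose, by symmetry, that the positive numbers among the $s(C\cap K_j)$ have sum at least $3$. Then $C\cap K$ contains three positive ends, each exposed in the child of $K$ that contains it. Traverse $C$ in one direction. Each end is the first or the second end of its item, and two of our three ends, say $\alpha$ and $\beta$, agree in this respect. Reversing the direction and renaming if necessary, we may assume that both are second ends and that $\alpha$ comes before $\beta$. If $C$ is a cycle, we start the traversal with the item of $\alpha$.

Let $\alpha'$ be the end linked to $\alpha$, and let $\beta'$ be the end linked to $\beta$, if there is one. Replace the links $\alpha\alpha'$ and $\beta\beta'$ by $\beta\alpha'$ and $\alpha\beta'$, omitting those involving $\beta'$ if it does not exist. This gives a linking. The segment of $C$ from $\alpha'$ to $\beta$ closes into a cycle not containing $\alpha$, so the number of components increases.

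It remains to check goodness at each $K'\in\cK$. The new linking is the image of the old one under the transposition of $\alpha$ and $\beta$, which preserves signs. If $K'$ contains both or neither of $\alpha,\beta$, the transposition maps $K'$ to itself, and goodness at $K'$ is preserved. Otherwise $K'$ is contained in a child $K_j$ that contains $\alpha$ or $\beta$. In the old linking, all ends exposed in $K_j$ are positive. The negative end $\alpha'$ is not in the child containing $\alpha$, so it is exposed in any child that contains it. Hence $\alpha'\notin K_j$, and similarly $\beta'\notin K_j$. Thus no link inside $K'$ is removed or added, and again goodness at $K'$ is preserved.

Finally, the children of $K$ partition $K$, which gives $|s(C\cap K)|\leq2$.

(iii) Now the signs alternate along each component. So its positive ends are all first ends or all second ends, and the same is true of its negative ends. The argument for (ii) therefore applies with two ends instead of three.
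\end{proof}

\subsection{Proofs of Theorem~\ref{thm:laminar} and Corollary~\ref{cor:weight}}
An {\bf exchange} replaces two parts of a partition by new admissible sets, using a single vector of the system in Lemma~\ref{lem:ex1}. The next lemma also records how often each part is changed, which will matter in Section~\ref{sec:norm}.

\begin{lemma}\label{lem:reduce}
Suppose that a criterion $\varphi$ has spread $r\geq3$ in a partition into admissible sets. There is a sequence of exchanges that makes this spread at most $2$, increases the spread of no criterion, and involves each part at most $r-2$ times.
\end{lemma}
\begin{proof}
While the spread of $\varphi$ is at least $3$, choose $i$ maximizing and $j$ minimizing the value of $\varphi$. The system of Lemma~\ref{lem:ex1} for $F_i,F_j$ contains a vector $z_t$ with $\varphi(z_t)\in\{1,2\}$. Perform the corresponding exchange. For every criterion, the two new values lie weakly between the two old ones, so no spread increases.

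For $\varphi$, the new values lie strictly between the old ones. Consequently, a part that has just been used can be chosen again only after the spread of $\varphi$ has decreased. Its uses thus occur at distinct spreads in $\{3,\dots,r\}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:laminar}.}
Apply Lemma~\ref{lem:reduce} to the criteria one after another. In the end all spreads are at most $2$, which gives the assertions by \eqref{eq:sizes}.

There are $O(|V|)$ criteria, each with initial spread at most $2|E\cup A|$, so the number of exchanges is polynomial. Replacing $b(v)$ by $\min\{b(v),|E\cup A|+1\}$ does not affect admissibility, so we may assume that the number of stubs is polynomial. The proofs of Claims~\ref{cl:switch} and \ref{cl:link} then carry out each exchange in polynomial time.
\qed

\paragraph{Proof of Corollary~\ref{cor:weight}.}
The sets $X_\theta:=\{v\in V:w(v)>\theta\}$ with $0\leq\theta\leq1$ form a chain, and $w\cdot d_F=\int_0^1d_F(X_\theta)\,d\theta$. Apply Theorem~\ref{thm:laminar} with this chain as $\cL$.
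\qed

\section{Equitable Partitions for Arbitrary Seminorms}\label{sec:norm}
The construction has two phases. The first balances the seminorm and the sizes up to constant factors. The second restores the exact bounds on the sizes, changing each part only a bounded number of times.

If $\Delta=0$, the seminorm vanishes and Theorem~\ref{thm:laminar} gives Theorem~\ref{thm:norm}(a). So assume $\Delta>0$. For a partition into admissible sets, put $q_i:=(d_{F_i},|F_i\cap A|)\in\R^V\times\R$. On this space we use the seminorm
\[
N(x,\xi):=\max\Big\{\frac{\|x\|}{3\Delta},\ \frac{|x(V)|}{4},\ \frac{|\xi|}{2}\Big\}.
\]
All distances in the next subsection are measured by $N$.

\subsection{Operations for Groups of Admissible Sets}
The point of the first lemma is that its bound does not depend on the size of the groups.

\begin{lemma}\label{lem:groups}
Let $I,J\subseteq[k]$ be disjoint, with $|I|=|J|$. The parts indexed by $I\cup J$ can be repartitioned into admissible sets so that $N(\sum_{i\in I}q_i-\sum_{j\in J}q_j)\leq1$.
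\end{lemma}
\begin{proof}
Match $I$ with $J$ and apply Lemma~\ref{lem:ex2} to each matched pair. Collect the vectors $(z_t^d,z_t^a(V))$ from all pairs in one list. They are integral, have $\ell_1$-norm at most $2$, and sum to $\sum_Iq_i-\sum_Jq_j$. By the definition of an exchange system, every signed sum of the list equals $\sum_Iq_i-\sum_Jq_j$ for some repartition.

If two vectors $y,y'$ in the list have a common nonzero coordinate, replace them by the single vector $y+y'$ or $y-y'$, choosing the sign that causes cancellation in that coordinate. The new vector has $\ell_1$-norm at most $2+2-2=2$, and every signed sum of the new list is a signed sum of the old one. We may thus assume that the supports are pairwise disjoint. Then the last coordinate of every signed sum has absolute value at most $2$.

The nonzero projections of these vectors to $\R^V$ consist of a pair system and some vectors $\pm2\chi_v$ with distinct $v$. By the definition of $\Delta$, the former have a signed sum $x'$ with $\|x'\|\leq\Delta$ and $|x'(V)|\leq2$, and the latter have a signed sum $x''$ with $\|x''\|\leq2\Delta$ and $|x''(V)|\leq4$. One of the vectors $x=x'\pm x''$ satisfies $|x(V)|\leq4$, and both satisfy $\|x\|\leq3\Delta$.
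\end{proof}

\begin{lemma}\label{lem:five}
If $G$ has a partition into $k$ admissible sets, then it has one with $N(q_i-q_j)\leq5$ for all $i,j\in[k]$.
\end{lemma}
\begin{proof}
Repartitioning a group of parts does not change the mean of their vectors $q_i$. We first show the following statement.
\begin{description}
\item[$(\star)$] If $|I|$ is a power of two, the parts indexed by $I$ can be repartitioned so that each $q_i$ with $i\in I$ is within distance $1$ of their mean.
\end{description}
Split $I$ into two halves, apply Lemma~\ref{lem:groups}, and continue recursively inside each half. When a group of size $n$ is split, the mean of either half ends up within distance $1/n$ of the mean of the group. The total error is at most $\frac12+\frac14+\dots+\frac1{|I|}<1$, which proves $(\star)$.

Now choose a partition minimizing $\delta:=\max_{i,j}N(q_i-q_j)$, and suppose that $\delta>5$. Write $k=n+r$, where $n$ is a power of two and $0\leq r<n$. We perform three steps.

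First, apply $(\star)$ to $\{1,\dots,n\}$, and let $\mu$ be the mean of this group. Since $\mu$ is a convex combination of the original vectors, every current $q_i$ is within distance $\delta$ of $\mu$.

Second, apply $(\star)$ to $\{r+1,\dots,k\}$, and let $\mu'$ be the mean of this group. Then $N(\mu-\mu')\leq\delta$. The vectors $q_1,\dots,q_r$ are now within distance $1$ of $\mu$, and the others are within distance $1$ of $\mu'$.

Third, apply Lemma~\ref{lem:groups} to $\{i\}$ and $\{r+i\}$ for each $i\in[r]$. The two new vectors are within distance $1/2$ of their mean, which is within distance $1$ of $(\mu+\mu')/2$.

Every $q_i$ is now within distance $3/2$ of $(\mu+\mu')/2$ or within distance $1$ of $\mu'$. Hence all pairwise distances are at most $\max\{3,\ 5/2+\delta/2\}<\delta$, contrary to the choice of the partition.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:norm} and Corollary~\ref{cor:komlos}}

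\paragraph{Proof of Theorem~\ref{thm:norm}(a).}
Start with the partition of Lemma~\ref{lem:five}. It satisfies $\|d_{F_i}-d_{F_j}\|\leq15\Delta$, and the spreads of $z^d(V)$ and $z^a(V)$ are at most $20$ and $10$, respectively.

Let $\cL$ consist of $V$ and the singletons, and let $\cL':=\{V\}$. Use Lemma~\ref{lem:reduce} to make the spreads of $z^d(V)$ and $z^a(V)$ at most $2$. The spread of $g$ is then at most $4$, and one more application makes it at most $2$. By \eqref{eq:sizes}, the prescribed condition and \eqref{eq:cover} now hold.

Each part has been involved in at most $18+8+2=28$ exchanges. By Lemma~\ref{lem:ex1}, each exchange alters $d_{F_i}$ by a vector of $\ell_1$-norm at most $4$, and hence of seminorm at most $4\lambda$. The final partition therefore satisfies $\|d_{F_i}-d_{F_j}\|\leq15\Delta+2\cdot28\cdot4\lambda=15\Delta+224\lambda$.
\qed

\paragraph{Proof of Theorem~\ref{thm:norm}(b).}
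Take a pair system attaining $\Delta$. After changing signs, each of its vectors has the form $\chi_u+\chi_v$, $\chi_u-\chi_v$ or $\chi_u$. It suffices to construct a partitionable graph in which $d_{F_1}-d_{F_2}$ is always a signed sum of this system.

For matching forests, represent the three forms by an edge $uv$, by two opposite arcs between $u$ and $v$, and by one arc entering $u$ from any other vertex, respectively. Every vertex is covered at most once in the whole graph. Hence all cycles are directed and pairwise disjoint, and a bipartition of the elements gives two matching forests exactly when it splits every cycle. Such a bipartition exists. It splits every pair of opposite arcs, so $d_{F_1}-d_{F_2}$ is a signed sum of the system.

For mixed edge covers, join every $v\in V$ to a new vertex $v'$ by two parallel edges. Represent the three forms by an edge $uv$, by a new vertex joined by edges to $u$ and $v$, and by an arc from $u'$ to $u$, respectively. A bipartition gives two mixed edge covers exactly when it splits the two edges at every new vertex. Then $d_{F_1}-d_{F_2}$ vanishes on the new vertices and is a signed sum of the system on $V$.
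\qed

\paragraph{Proof of Corollary~\ref{cor:komlos}.}
The theorem of \cite{GFL} states that any finitely many vectors of Euclidean norm at most $1$ have a signed sum of $\ell_\infty$-norm less than $\kappa:=3\sqrt{2\pi}$. (An elementary proof with a larger constant is given in \cite{KL}.)

Put $\|x\|:=\|\sum_vx(v)w_v\|_\infty$, so that $\lambda\leq1$. Consider a pair system, with signs chosen so that $y(V)\in\{0,1,2\}$ for each of its vectors $y$. Pair up as many vectors with $y(V)=1$ as possible, do the same for $y(V)=2$, and if one vector of each kind is left, pair these two. Replace each pair by its difference. The resulting vectors have $\ell_1$-norm at most $4$. All of them have coordinate sum $0$, except for at most one whose sum has absolute value at most $2$. So every signed sum $x$ of them satisfies $|x(V)|\leq2$.

Their images under $x\mapsto\sum_vx(v)w_v$ have Euclidean norm at most $4$, whence $\Delta\leq4\kappa$. Theorem~\ref{thm:norm}(a) gives the bound $60\kappa+224<676$.

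For a family $\cS$, let $w_v\in\R^{\cS}$ be the incidence vector of $\{X\in\cS:v\in X\}$ divided by $\sqrt t$. For optimality, note that the pair system of all unit vectors shows that the pair discrepancy of $\max_{X\in\cS}|x(X)|$ is at least the ordinary discrepancy of $\cS$. This is of order $\sqrt t$ for the system of $t$ sets on $t$ points given by a Hadamard matrix \cite{Spe}, and Theorem~\ref{thm:norm}(b) applies.
\qed

\section{Remarks on Limitations and on Bibranchings}\label{sec:remarks}

\subsection{Criteria and Structures That Cannot Be Equalized}
We first show that neither assumption on the families in Theorem~\ref{thm:laminar} can be dropped.

\begin{proposition}\label{prop:limits}
For arbitrarily large $|V|$, there are graphs partitionable into two matching forests with each of the following properties.
\begin{enumerate}
\item[(a)] There are two chains of vertex sets such that every partition has $|d_{F_1}(X)-d_{F_2}(X)|\geq c\log|V|$ for some $X$ in one of them, where $c>0$ is an absolute constant.
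\item[(b)] There is a set $Y\subseteq V$ such that every partition has $|a_{F_1}(Y)-a_{F_2}(Y)|=|V|/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Newman, Neiman and Nikolov \cite{NNN} constructed, for $n$ a power of $3$, three orderings of $[n]$ such that every signing of $[n]$ has a prefix sum of absolute value at least $c'\log n$ in one of the orderings, where $c'>0$ is absolute. Take a matching $u_1v_1,\dots,u_nv_n$; its partitions correspond to the signings of $[n]$. List the vertices $u_i$ in the first ordering, followed by the vertices $v_i$ in the second. The prefixes of this list form one chain. The prefixes of the vertices $u_i$ in the third ordering form the other. If all differences on the two chains are at most $r$, then all prefix sums in the three orderings have absolute value at most $2r$.

(b) Take vertices $v_1,\dots,v_{4n}$, with indices modulo $4n$. For $j\in[2n]$, add an edge $e_j=v_{2j-1}v_{2j}$ and two opposite arcs between $v_{2j}$ and $v_{2j+1}$. The edge and the arc covering a vertex must lie in different parts, and so must two opposite arcs. These conditions determine the partition up to the order of the parts, and it does consist of two matching forests. The edges $e_j$ alternate between the parts. Let $Y$ be the set of endpoints of the edges $e_j$ with $j$ odd. One part covers all of $Y$ by edges, and the other covers all of $Y$ by arcs.
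\end{proof}

A {\bf mixed covering forest} \cite{KY} is a set $F$ with $d_F\geq1$ that is a forest when directions are ignored. The next example shows that the packing results of \cite{KY} for these sets have no partition analogue, whatever constants are allowed.

\begin{proposition}\label{prop:mcf}
For all $k\geq2$ and $n\geq1$, there is a mixed graph partitionable into $k$ mixed covering forests such that, in every such partition, one part has $n$ more edges, $2n$ fewer arcs, and $n$ fewer elements than each other part.
\end{proposition}
\begin{proof}
Take vertices $x_0,\dots,x_n$ and $y_i,z_i,w_i$ for $i\in[n]$. For each $i\in[n]$, add
\begin{itemize}
\item one edge $e_i=x_{i-1}y_i$;
\item $k-1$ parallel arcs from $x_{i-1}$ to $x_i$, and $k-1$ from $w_i$ to $y_i$;
\item $k$ parallel arcs from $x_i$ to $z_i$, and $k$ from $y_i$ to $z_i$.
\end{itemize}
Finally, join each of $x_0,x_n,w_1,\dots,w_n$ to a new vertex of its own by $k$ parallel edges.

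Consider a partition into $k$ mixed covering forests. Every bundle of $k$ parallel elements has one element in each part, so each part contains a path $x_iz_iy_i$ in the undirected sense. By acyclicity, $e_i$ and the $k-1$ arcs entering $x_i$ lie in $k$ different parts. For $i<n$, the vertex $x_i$ is covered only by these arcs and by $e_{i+1}$. Hence $e_{i+1}$ is in the same part as $e_i$. So all the edges $e_i$ lie in one part, say $F_1$. Each other part has one arc entering $x_i$ and one entering $y_i$ for every $i\in[n]$, while $F_1$ has none. This gives the stated differences.

Conversely, in the assignment just described every part covers every vertex. The part $F_1$ consists of a path and $n$ isolated edges, and every other part is a tree. So a partition exists.
\end{proof}

\subsection{Bibranchings and $b$-branchings}
Under a bipartiteness assumption, the error can be reduced to $1$.

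\begin{theorem}\label{thm:bip}
Let $V$ be the disjoint union of $V_1$ and $V_2$, where every edge joins $V_1$ and $V_2$ and no arc does. Let $\cL,\cL'$ be as in Theorem~\ref{thm:laminar}, with every member contained in $V_1$ or in $V_2$. If $G$ has a partition into $k$ admissible sets, then it has one in which $d_F(X)$ $(X\in\cL)$, $a_F(Y)$ $(Y\in\cL')$, and a prescribed one of $|F|$ and $|F\cap E|$ all have spread at most $1$.
\end{theorem}
\begin{proof}
Add $V_1$ and $V_2$ to both families. Carry out the construction in the proof of Lemma~\ref{lem:ex1} with $\varepsilon=-1$, and then reverse the signs of all ends at vertices of $V_2$. The two ends of every item now have opposite signs. Each member of $\cK_0$ lies entirely on one side, so statements (A)--(C) and the rest of the proof of Claim~\ref{cl:switch} are unaffected. The first two identities of \eqref{eq:dict} still hold up to sign for $X\in\cL$ and $Y\in\cL'$.

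In $\cK_1$, replace $\Omega$ by $K^*:=D(V_1)\cup T(V_2)$ if the total size is prescribed, and by $K^*:=D(V_1)\cup T(V_1)$ if the edge-size is prescribed. The family remains laminar. In the two cases, $s(U\cap K^*)$ equals $z_U^d(V_1)+z^a_U(V_2)$ and $z^d_U(V_1)-z^a_U(V_1)$, respectively. We use this function as a criterion in place of $g$. It measures the prescribed size, since
\[
|F|=d_F(V_1)+a_F(V_2),\qquad |F\cap E|=d_F(V_1)-a_F(V_1).
\]
Claim~\ref{cl:link}(iii) now gives the first assertion of Lemma~\ref{lem:ex1} with $|\varphi(z_t)|\leq1$. The procedure of Lemma~\ref{lem:reduce} can therefore be continued as long as the spread is at least $2$. Apply it to each criterion in turn.
\end{proof}

With $E=V_2=\emptyset$, the theorem equalizes $b$-branchings within $1$ on any laminar family. Takazawa's theorem \cite{Tak} is the case where the family consists of $V$ and the singletons.

Finally, consider a digraph on $V_1\cup V_2$ with no arc from $V_2$ to $V_1$. An arc set is a {\bf bibranching} if, using its arcs, every vertex of $V_1$ can reach $V_2$ and every vertex of $V_2$ can be reached from $V_1$. For a bibranching $F$, let $M$ be its set of arcs from $V_1$ to $V_2$, and let $B^1$ and $B^2$ be its sets of arcs inside $V_1$ and $V_2$.

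\begin{corollary}
If the digraph has a partition into $k$ bibranchings, then it has one in which all of the following have spread at most $1$: the numbers $|B^1|$, $|B^2|$, $|M|+|B^1|$ and $|M|+|B^2|$; the outdegree of each vertex of $V_1$; the indegree of each vertex of $V_2$; and a prescribed one of $|F|$ and $|M|$.
\end{corollary}
\begin{proof}
Following \cite{KY}, turn the arcs from $V_1$ to $V_2$ into edges and reverse the arcs inside $V_1$. Bibranchings then correspond to mixed edge covers. Apply Theorem~\ref{thm:bip} with $\cL'=\{V_1,V_2\}$ and with $\cL$ consisting of $V_1$, $V_2$ and the singletons.
\end{proof}

Each of $|F|$, $|M|$ and $|B^1|+|B^2|$ is a sum or difference of two of the first four quantities, and so has spread at most $2$. The corollary thus contains both bibranching results of \cite{KY}.

\end{document}
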